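\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ODM}{\textsf{ODM}}
\newcommand{\OFC}{\textsf{OFC}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Verify}{\mathsf{Check}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Local}{\mathsf{Local}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\dist}{\mathrm{dist}}

\title{Cutting Pairs: An Almost-Polynomial Lower Bound\\ for Online Directed Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network operator must often block traffic between two nodes without knowing
which pairs will have to be blocked later. This is the online multicut problem:
the graph is known, source--sink pairs arrive one at a time, and each pair must
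be separated on arrival by deleting edges permanently. Undirected graphs admit
a polylogarithmic competitive ratio. In directed graphs, offline hardness rules
this out for efficient algorithms, but says nothing about the price of not
knowing the future.

We show that this price is almost polynomial. Every randomized online algorithm
for directed multicut has competitive ratio $n^{\Omega(1/\log^* n)}$ on
$n$-vertex graphs. The bound is unconditional. It holds for algorithms with
unlimited computation, against an oblivious adversary, on acyclic graphs with
unit costs. We also observe that known techniques give a deterministic
polynomial-time $O(\sqrt n\log n)$-competitive algorithm.
\end{abstract}

\section{Introduction}

In the classical multicut problem, all the pairs to be separated are given at
the outset. In practice they are often discovered gradually. Consider, for
example, an administrator who learns from time to time that data must not flow
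from some machine $s$ to another machine $t$. She responds by shutting down
one-way links, each at some cost. A minimum $s$--$t$ cut is the cheapest response
today, but a different cut might also have dealt with many of tomorrow's pairs.
We call her task the \emph{Online Directed Multicut} problem (\ODM), and we
compare her total cost with that of the best multicut chosen in hindsight.
(Section~\ref{sec:reduction} gives the formal definition.)

Alon, Awerbuch, Azar, Buchbinder and Naor~\cite{AAABN} showed that fractional
cuts can be maintained online within a logarithmic factor. They also gave an
integral $O(\log^3 n\log\log n)$-competitive algorithm for undirected multicut.
This leaves the question of whether directed graphs admit a polylogarithmic
ratio. Two negative results of Chuzhoy and Khanna~\cite{CK} bear on it, but
neither answers it. Their hardness of approximation applies only to efficient
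algorithms, and their polynomial flow--cut gap compares against the fractional
optimum, whereas our benchmark is integral. To our knowledge, no
superpolylogarithmic unconditional lower bound was known.

We begin with the positive side. In Section~\ref{sec:alg} we note that the
rounding algorithm of Gupta~\cite{Gupta} can be run online, which gives a
competitive ratio of $O(\sqrt n\log n)$.

Our main result (Theorem~\ref{thm:main}) answers the question in the negative:
every randomized online algorithm has competitive ratio $n^{\Omega(1/\log^* n)}$,
where $\log^*$ is the iterated logarithm. This is larger than the factor
$2^{\log^{1-\varepsilon}n}$ that~\cite{CK} gives for efficient algorithms
assuming $\mathsf{NP}\not\subseteq\mathsf{ZPP}$. It is also larger than the
unconditional bound $\exp(\Omega(\sqrt{\log n}))$ that Hoppenworth, Long, Mahabadi
and Tarnawski~\cite{HLMT} recently proved for the companion problem of
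\emph{connecting} pairs online. We do not obtain a bound of the form
$n^{\Omega(1)}$.

\subsection{Techniques}

We first show that directed cuts can express arbitrary monotone formulas. It
therefore suffices to study a covering problem in which formulas arrive online
and must be satisfied by buying their variables.

For this problem the adversary hides a random polynomial of degree less than
$d$, and reveals one coefficient in each round. The optimum buys a table of the
values of this polynomial once. We would like the algorithm to have to buy a new
table in every round. For that we need a small monotone formula certifying that
the values bought come from low-degree polynomials with the right coefficient.
The difficulty is that the algorithm can afford many values at each point, and
different parts of a formula may use different ones.

We view a formula as a game in which a prover moves at the OR gates and a refuter
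at the AND gates. The size of the formula is exponential in the number of bits
they exchange. The refuter can expose a false claim by halving the polynomial
$\log d$ times. However, each step costs several field elements, which leads to
size $d^{\Theta(\log d)}$. Instead we make the prover commit to \emph{all} her
answers jointly, so that only polynomially many sequences of answers are
available to her. A constant number of hash bits per answer then lets the refuter
guess most of her answers, and he recovers from wrong guesses by backtracking.
It remains to implement a commitment to $O(\log d)$ field elements, which is the
original task on an exponentially shorter input. Each of the $O(\log^* d)$ levels
of this recursion costs a polynomial factor.

\subsection{Related Work}

The closest work is that of Hoppenworth et al.~\cite{HLMT} on online directed
Steiner network. The outer argument of Section~\ref{sec:hard} is theirs: hide a
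low-degree polynomial, reveal one fresh value per round, and use a Johnson-type
bound to show that old purchases are of little use. They use a multivariate
polynomial, with a label for every restriction to a line, so their instances have
quasipolynomial size. Our additions are the much smaller certificate of
Section~\ref{sec:commit} and the passage to cuts.

Offline, directed multicut has approximation ratios $O(\sqrt n)$~\cite{Gupta} and
$\widetilde O(n^{11/23})$~\cite{AAC}. Bodwin and Samborska~\cite{BS} recently
bounded the flow--cut gap by $n^{1/3+o(1)}$, while Chuzhoy and Khanna~\cite{CK}
showed that it is $\widetilde\Omega(n^{1/7})$. Our reduction uses an idea from the
labeling schemes of~\cite{CK}: each type of commodity gets its own increment
vector, so that a path that changes type misses its sink.

Section~\ref{sec:commit} draws on several classical ideas. The view of formulas
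as protocols is due to Karchmer and Wigderson~\cite{KW}. The backtracking walk is
that of noisy binary search~\cite{FRPU}. Guessing a message from a short hash is
familiar from interactive compression~\cite{BR}, and our accounting for it
resembles the halving algorithm~\cite{Littlestone}. We reduce the number of random
seeds as Newman~\cite{Newman} does. The recursion is in the spirit of proof
composition~\cite{AS}, although we use no PCP theorem or low-degree test.

Finally, our algorithm uses the online covering solver of Buchbinder and
Naor~\cite{BN}. We keep it polynomial-time by the device of Gupta, Talwar and
Wieder~\cite{GTW}, which presents a constraint only when the doubled solution
violates it.

\section{Satisfying Formulas to Cutting Pairs}
\label{sec:reduction}

We write $[T]=\{1,\dots,T\}$ and $w(S)=\sum_{e\in S}w(e)$. Logarithms are to base
two. A \emph{formula} is a tree of AND and OR gates of arbitrary fan-in whose
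leaves are labeled by \emph{items}; an item may label many leaves. Its \emph{size}
is the number of leaves. A set $S$ of items \emph{satisfies} the formula if the
formula is true when exactly the items of $S$ are set to true. An empty OR is
false; such gates can be removed from any non-constant formula without increasing
its size.

\subsubsection*{Formal Definition of Problems}

An instance of \ODM{} consists of a directed graph $G=(V,E)$ on $n$ vertices with
arc costs $c(e)\ge0$, known in advance, and a sequence of pairs $(s_i,t_i)$
revealed one at a time. The algorithm maintains a set $X\subseteq E$ that only
grows. After the $i$th pair is processed, $G-X$ must have no path from $s_i$ to
$t_i$. The algorithm is \emph{$\rho$-competitive} if, on every fixed sequence, the
expectation of $c(X)$ is at most $\rho$ times the least cost of a set separating
all the pairs.

In the \emph{Online Formula Cover} problem (\OFC) we are given items with weights
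$w(e)>0$ and non-constant formulas $\Phi_1,\dots,\Phi_R$. Some of these formulas
are requested online. We must maintain a growing set of items, of small weight,
that satisfies all the requests so far.

\subsubsection*{The Reduction}

The next lemma builds a graph that contains many copies of an \OFC{} instance,
called \emph{sites}. A multicut must solve the instance at nearly all of them.

\begin{lemma}\label{lem:reduction}
Consider an \OFC{} instance with item set $I$ and $R$ formulas of size at most $b$,
and let $\eta\in(0,1)$. There is an acyclic digraph whose arc costs are item
weights or $\infty$, a set of pairs $\mathcal D(\Phi)$ for each formula $\Phi$, an
integer $N$, and a set of sites, with the following properties. The size of the
graph and $N$ are polynomial in $|I|,R,b,1/\eta$.
\begin{enumerate}
\item[(a)] For each $S\subseteq I$ there is an arc set of cost $N\,w(S)$ that
separates the pairs of $\mathcal D(\Phi)$ for every $\Phi$ satisfied by $S$.
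\item[(b)] Each arc set $X$ of finite cost defines an item set $S_\xi(X)$ at each
site $\xi$. These sets are monotone in $X$, and their average weight is at most
$2c(X)/N$. If $X$ separates the pairs of $\mathcal D(\Phi)$, then $S_\xi(X)$
satisfies $\Phi$ for all but an $\eta$ fraction of the sites.
\end{enumerate}
\end{lemma}

\begin{proof}
Turn each formula $\Phi$ into a two-terminal network $H_\Phi$. A leaf becomes an
arc labeled by its item, an OR becomes a series composition, and an AND becomes a
parallel composition. Then $S$ satisfies $\Phi$ exactly when every source--sink
path has a label in $S$. The network has at most $b$ arcs and $b+1$ nodes.

Fix a prime $p\in[4b,8b]$, and name the arcs of each network by distinct elements
of $\F_p$. Each item $e$ has $p^2$ \emph{copies} $(e,g)$, one for each
$g\in\F_p^2$. A \emph{type} is a pair $(\Phi,h)$, where $h:\F_p^2\to\F_p$ is an
affine function. For this type, the copy $(e,g)$ \emph{serves} the arc $o$ of
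$H_\Phi$ if $o$ has label $e$ and $h(g)=o$. Thus a copy serves at most one arc per
type. Number the types $1,\dots,J$, where $J=Rp^3$.

Let $Z=\lceil 2b/\eta\rceil$ and $P=ZJ^2+1$. The sites are the pairs
$(z,y)\in[Z]\times\Z_P^2$. At each site we place, for each copy $(e,g)$, a
\emph{priced arc} of cost $w(e)$ between two new vertices. Set $N=ZP^2p^2$. A
\emph{line} $L$ consists of a type $j=(\Phi,h)$ and a point $y_0\in\Z_P^2$; its
$z$th site is $(z,\,y_0+z(j,j^2))$. Every site lies on exactly one line of each
type. For each line $L$, create vertices $(L,z,u)$ for $0\le z\le Z$ and all nodes
$u$ of $H_\Phi$. For each $z\in[Z]$, add the following arcs of infinite cost.
\begin{itemize}
\item For each node $u$, an arc from $(L,z-1,u)$ to $(L,z,u)$.
\item For each copy that serves an arc $(u,u')$, an arc from $(L,z-1,u)$ to the
tail of that copy's priced arc at the $z$th site of $L$, and an arc from its head
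to $(L,z,u')$.
\end{itemize}
The graph is acyclic. The set $\mathcal D(\Phi)$ contains the pair
$\big((L,0,\text{source}),(L,Z,\text{sink})\big)$ for each line $L$ whose type has
formula $\Phi$.

We claim that a path joining the pair of a line $L$, of type $j$, never changes
lines. The path visits one vertex $(L_z,z,\cdot)$ for each $z$, with $L_0=L_Z=L$,
and the lines $L_{z-1}$ and $L_z$ have the same $z$th site. Let $j_z$ be the type
of $L_z$. Comparing the first and last sites gives
\[
\textstyle\sum_{z=1}^{Z-1}(j_z,j_z^2)\equiv(Z-1)(j,j^2)\pmod P .
\]
All coordinates lie in $[0,P)$, so equality holds over the integers, and hence
$\sum_z(j_z-j)^2=0$. Lines of the same type that share a site coincide, which
proves the claim. The path therefore projects to a source--sink path of $H_\Phi$,
and it uses a priced arc for each label on that path. Deleting all priced arcs of
the items in $S$ now gives~(a).

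For (b), let $S_\xi(X)$ consist of the items at least half of whose priced arcs at
$\xi$ lie in $X$. Monotonicity and the bound on the average weight are immediate.
Call a site \emph{open} for the type $(\Phi,h)$ if $H_\Phi$ has a source--sink path
each of whose arcs is served by a copy that is undeleted at this site. Suppose
$S_\xi(X)$ does not satisfy $\Phi$, and fix a path with no label in $S_\xi(X)$.
The label of each of its arcs has more than $p^2/2$ undeleted copies at $\xi$. For
a random $h$, these copies serve the arc pairwise independently, each with
probability $1/p$. By Chebyshev's inequality, none does so with probability at
most $2/p$. Since $p\ge4b$, the site is open for at least half of the choices
of~$h$.

If more than an $\eta$ fraction of the sites fail $\Phi$, then by averaging some
line $L$ with formula $\Phi$ has at least $\eta Z/2\ge b$ sites open for its type.
Consider the set of nodes $u$ for which $(L,z,u)$ is reachable from
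$(L,0,\text{source})$ in $G-X$. This set never shrinks as $z$ grows. Until it
contains the sink, it gains a node at every open site. So $X$ does not separate
the pair of $L$.
\end{proof}

\section{An Online Algorithm}
\label{sec:alg}

Before turning to the lower bound, we record what known tools achieve. We use the
following result of~\cite{BN}. Suppose constraints $\sum_{e\in Q}x_e\ge1$, for sets
$Q\subseteq E$, arrive online. Then a deterministic polynomial-time algorithm
maintains a nondecreasing $x\in[0,1]^E$ that satisfies them, at $O(\log|E|)$ times
the optimal cost. The rounding below is that of~\cite{Gupta}; we only check that it
tolerates increasing lengths.

\begin{theorem}
There is a deterministic polynomial-time $O(\sqrt n\log n)$-competitive algorithm
for \ODM.
\end{theorem}

\begin{proof}
When $(s,t)$ arrives, present to the solver any $s$--$t$ path of $x$-length less
than $1/2$, and repeat until none is left. As in~\cite{GTW}, each such path raises
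$\sum_ex_e$ by more than $1/2$, so at most $2|E|$ are ever presented. Under the
lengths $\tilde x=2x$, every requested pair is at distance at least $1$, and
$c\cdot\tilde x$ is $O(\log n)$ times the optimum.

Delete every arc with $\tilde x_e\ge1/\sqrt n$. Over the whole sequence this costs
at most $\sqrt n\,(c\cdot\tilde x)$. If $s$ still reaches $t$, let $U$ be the set
of vertices on $s$--$t$ walks in the remaining graph, and let $\dist$ denote
distance from $s$ in that graph. For $\theta\in[1/3,2/3)$ let
$A=\{u\in U:\dist(u)\le\theta\}$. Delete the arcs from $A$ to $U\setminus A$ for
the cheapest $\theta$. By averaging, they cost at most $3\sum c(e)\tilde x_e$,
summed over the arcs with tail in $U$. A path between two vertices of $U$ stays in
$U$, so no vertex of $A$ now reaches $U\setminus A$.

All remaining arcs were shorter than $1/\sqrt n$. Hence each $u\in A$ used to reach
at least $\sqrt n/3$ vertices of $U$ with $\dist>2/3$. Likewise, each
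$u\in U\setminus A$ used to be reached by at least $\sqrt n/3$ vertices of $U$ with
$\dist\le1/3$. A vertex starts with at most $2n$ such reachability relations and
never gains any, so it belongs to $U$ at most $6\sqrt n$ times. As $\tilde x$ only
increases, these cuts cost at most $18\sqrt n\,(c\cdot\tilde x)$ in total.
\end{proof}

\section{Commitments from Monotone Formulas}
\label{sec:commit}

We now build the formulas for the lower bound. Let $\F$ be a field of prime order
$q$. A \emph{$(d,K)$-scheme} consists of a set $I$ of weighted items, a set of at
most $q^3$ \emph{keys}, and a set of at most $q^{128}$ \emph{digests}. It has a
formula $\Open(\kappa,\psi,i,\alpha)$ for each key $\kappa$, digest $\psi$, index
$0\le i<d$ and value $\alpha\in\F$. We require two properties.
\begin{itemize}
\item \emph{Completeness.} Each $a\in\F^d$ has a set $I(a)\subseteq I$ of weight at
most $1$ such that, for every key $\kappa$, there is a digest $\psi$ for which
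$I(a)$ satisfies $\Open(\kappa,\psi,i,a_i)$ for all $i$.
\item \emph{Binding.} For each $S\subseteq I$ of weight at most $K$ there is a key
$\kappa$, called a \emph{binding key}, such that for all $\psi$ and $i$, the set
$S$ satisfies $\Open(\kappa,\psi,i,\alpha)$ for at most one $\alpha$.
\end{itemize}
The \emph{size} of the scheme is the largest among $|I|$, the sizes of its
formulas, and the least common denominator of its weights. All our weights are at
most $1$. This section proves the following.

\begin{theorem}\label{thm:scheme}
Let $d$ be a power of two, let $K$ be a positive integer, and let
$q\ge(d^{40}K)^{10}$. Then there is a $(d,K)$-scheme of size $q^{O(1+\log^* d)}$.
\end{theorem}

\subsection{Guessing from Short Hashes}

We first isolate the guessing argument. Let $\mathcal V$ and $\Sigma$ be finite
sets. A \emph{trace} is a sequence $\lambda=(v_1,\sigma_1,\dots,v_T,\sigma_T)$ with
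$v_t\in\mathcal V$ and $\sigma_t\in\Sigma$. A \emph{seed} is a tuple
$g=(g_1,\dots,g_T)$ of functions $\Sigma\to[m]$. Fix a seed, a set $\cL$ of traces,
and $\lambda\in\cL$. Let $B_t(\lambda)$ be the set of traces in $\cL$ that have the
same $v_s$ and the same $g_s(\sigma_s)$ as $\lambda$ for all $s\le t$. Step $t$ is
\emph{clear} for $\lambda$ if more than half of the traces in $B_t(\lambda)$ have
the same $\sigma_t$ as $\lambda$.

\begin{lemma}\label{lem:hash}
Let $W$ be a positive integer and $m=\lceil(2\cdot4^TW)^{16/T}\rceil$. There is a
family $\cG$ of $O(WT\log(2|\mathcal V||\Sigma|))$ seeds with the following
property. For every set $\cL$ of at most $W$ traces, some $g\in\cG$ leaves each
$\lambda\in\cL$ with fewer than $T/4$ unclear steps.
\end{lemma}

\begin{proof}
Fix $\cL$ and $\lambda\in\cL$, and choose the functions $g_t$ independently and
uniformly. Write $B_t=B_t(\lambda)$. Define $A_t$ like $B_t$, but without the
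condition on $g_t(\sigma_t)$. Then $A_1\supseteq B_1\supseteq A_2\supseteq\dots
\supseteq B_T\ni\lambda$, and $A_t$ is determined by $g_1,\dots,g_{t-1}$.

Say that step $t$ \emph{shrinks} if $|B_t|\le|A_t|/\sqrt m$. Say that it
\emph{collides} if at least $|A_t|/(2\sqrt m)$ traces of $B_t$ differ from
$\lambda$ in $\sigma_t$. Every unclear step shrinks or collides. If $k$ steps
shrink, then $m^{k/2}\le W<m^{T/16}$, so $k<T/8$.

Condition on $g_1,\dots,g_{t-1}$. A trace of $A_t$ that differs from $\lambda$ in
$\sigma_t$ lies in $B_t$ with probability $1/m$. By Markov's inequality, step $t$
collides with probability at most $2/\sqrt m$. So the probability that $T/8$ or
more steps collide is at most
\[
2^T(2/\sqrt m)^{T/8}\le4^Tm^{-T/16}\le\frac1{2W}.
\]
By a union bound over $\lambda$, a random seed works for $\cL$ with probability at
least $1/2$. There are at most $(2|\mathcal V||\Sigma|)^{TW}$ sets $\cL$. If we draw
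more than $TW\log(2|\mathcal V||\Sigma|)$ independent seeds, then with positive
probability every $\cL$ has one that works.
\end{proof}

\subsection{The Construction}
\label{sec:construction}

We proceed by induction on $d$. For $d\le128$ there is a single key, and both the
items and the digests are the vectors of $\F^d$. Every item has weight $1$. The
formula $\Open(\kappa,\psi,i,\alpha)$ is the item $\psi$ if $\psi_i=\alpha$, and is
false otherwise. With $I(a)=\{a\}$, both properties hold.

Now let $d\ge256$ and $T=2\log d$. Let $d'$ be the least power of two that is at
least $6T$, and let $K'=d^5K$. One checks that $d'\le d^{7/8}$, so
$(d')^{40}K'\le d^{40}K$. By induction there is a $(d',K')$-scheme over the same
field, which we call the \emph{inner} scheme.

\paragraph{Nodes, walks and records.}
Consider the complete binary tree whose nodes are the dyadic intervals of
$\{0,\dots,d-1\}$. For $a\in\F^d$ and a node $v$, let $a_v(x)=\sum_{r\in v}a_rx^r$.
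The keys are the triples $\kappa=(x_1,x_2,x_3)\in\F^3$. For a polynomial $f$ we write
$f(\kappa)=(f(x_1),f(x_2),f(x_3))$. The digests are the elements of $\F^3$, and the
intended digest is $a_{\rt}(\kappa)$.

A \emph{report} is a pair $\sigma=(\sigma^0,\sigma^1)\in\Sigma:=\F^3\times\F^3$.
When made at an internal node $v$, it \emph{asserts} the values $\sigma^0$ and
$\sigma^1$ for the two children of $v$, and the value $\sigma^0+\sigma^1$ for $v$.
The \emph{true} report for $a$ and $\kappa$ asserts the value $a_u(\kappa)$ for each
of these three nodes $u$. A \emph{walk} is a sequence $\omega=(v_1,\dots,v_T)$ of
internal nodes in which $v_1$ is the root and consecutive nodes are adjacent. There
are at most $3^T\le d^4$ walks. A \emph{record} for $\omega$ is a sequence
$(\sigma_1,\dots,\sigma_T)$, where $\sigma_t$ is a report at $v_t$. We regard it as a
vector in $\F^{d'}$ by padding with zeros.

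\paragraph{Items.} There are three kinds of items.
\begin{itemize}
\item An item $(v,x,z)$ for each internal node $v$ and all $x,z\in\F$. Its weight is
$1/(4q)$ if $v$ is the root, and $1/(4dq)$ otherwise.
\item An item $(r,\beta)$ of weight $1/(4d)$ for each leaf $r$ and each $\beta\in\F$.
\item For each key $\kappa$ and walk $\omega$, a separate copy of the items of the
inner scheme, with weights divided by $4q^33^T$.
\end{itemize}
The set $I(a)$ contains all the items $(v,x,a_v(x))$ and $(r,a_r)$. In the copy
$(\kappa,\omega)$ it contains the set that inner completeness provides for the record
of true reports along $\omega$. The root, the other internal nodes, the leaves and
the copies each contribute at most $1/4$ to its weight.

\paragraph{Formulas.}
Take $m$ and $\cG$ from Lemma~\ref{lem:hash}, with $\mathcal V$ the set of internal
nodes and $W=3^Tq^{128}$. Fix $\kappa,\psi,i,\alpha$. For a report $\sigma$ at $v$,
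let $\Local(v,\sigma)$ be the AND of the following.
\begin{itemize}
\item The three items $(v,x_j,z_j)$, where $(z_1,z_2,z_3)$ is the value asserted for $v$.
\item For each child of $v$ that is a leaf $r$, the OR of the items $(r,\beta)$ such
that the polynomial $\beta x^r$ takes at $\kappa$ the value asserted for $r$. If
$r=i$, only $\beta=\alpha$ is allowed.
\end{itemize}
Given a walk $\omega$, an inner key $\kappa'$ and an inner digest $\psi'$, let
$\Read(t,\sigma)$ be the AND of the six inner formulas, in the copy $(\kappa,\omega)$,
that open the coordinates of the $t$th report to those of $\sigma$. For $g\in\cG$ and
$h\in[m]^T$, define
\[
\Verify(\omega,g,h)=\bigwedge_{\kappa'}\ \bigvee_{\psi'}\ \bigwedge_{s,t\in[T]}\
\bigvee_{(\sigma,\tau)}\Big(\Read(s,\sigma)\wedge\Read(t,\tau)\wedge\Local(v_s,\sigma)\Big).
\]
The last OR ranges over the pairs of reports that meet two conditions. First,
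$g_s(\sigma)=h_s$. Second, no node gets two different values from the report $\sigma$
at $v_s$, the report $\tau$ at $v_t$, and the assertion that the root has value $\psi$.
Finally, let
\begin{equation}\label{eq:open}
\Open(\kappa,\psi,i,\alpha)=\bigwedge_{g\in\cG}\ \bigvee_{h_1}\ \bigwedge_{v_2}\
\bigvee_{h_2}\cdots\bigwedge_{v_T}\ \bigvee_{h_T}\ \Verify(\omega,g,h),
\end{equation}
where $h_t$ ranges over $[m]$ and $v_{t+1}$ over the internal neighbors of $v_t$.
Note that the items do not depend on the seed $g$.

\paragraph{Completeness and size.}
Let $\psi=a_{\rt}(\kappa)$ and $\alpha=a_i$. In~\eqref{eq:open}, the prover chooses
$h_t$ to be the image under $g_t$ of the true report at $v_t$. In $\Verify$ she
chooses the digest given by inner completeness, and then the true reports. So $I(a)$
satisfies~\eqref{eq:open}.

We have $m^T\le2^T(2\cdot4^TW)^{16}=q^{O(1)}$. The numbers of seeds, walks, inner keys,
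inner digests and pairs of reports are also $q^{O(1)}$, as is the size of $\Local$.
All these exponents are absolute constants. Hence the formulas are at most $q^{O(1)}$
times the size of the inner scheme, and the same holds for the number of items and
the common denominator. Since $d'<24\log d$, the recursion has depth $O(\log^* d)$,
which gives the size bound in Theorem~\ref{thm:scheme}.

\subsection{The Binding Property}
\label{sec:binding}

Fix an item set $S$ of weight at most $K$, and set
\[
\ell=4dK,\qquad \delta=\frac1{160\,d\ell^2},\qquad M=\frac{4\ell}{\delta}.
\]
Then $M\le d^6K^3$, and so $dM^2\le q/100$. For an internal node $v$, let
$S_v=\{(x,z):(v,x,z)\in S\}$. By the choice of weights, $|S_v|\le\ell q$. The
\emph{agreement} of a polynomial $f$ with $S_v$ is the number of $x$ such that
$(x,f(x))\in S_v$. We need a standard Johnson-type bound.

\begin{lemma}\label{lem:johnson}
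Fewer than $M$ polynomials of degree less than $d$ have agreement at least
$\delta q/2$ with $S_v$.
\end{lemma}

\begin{proof}
The graphs of two such polynomials share fewer than $d$ points. So $M$ of them would
cover at least $M\delta q/2-dM^2/2\ge2\ell q-q>\ell q$ points of $S_v$.
\end{proof}

A polynomial is \emph{popular} at an internal node $v$ if it uses only monomials $x^r$
with $r\in v$, and has agreement at least $\delta q$ with $S_v$. At a leaf $r$, the
popular polynomials are the $\beta x^r$ with $(r,\beta)\in S$; there are at most $\ell$
of them. Thus every node has fewer than $M$ popular polynomials. Call a key $\kappa$
\emph{typical} if the following hold.
\begin{enumerate}
\item[(K1)] Distinct polynomials that are popular at the root differ at $x_1$.
\item[(K2)] Whenever $f^0$ and $f^1$ are popular at the two children of a node $v$, and
$f=f^0+f^1$ has $(x_j,f(x_j))\in S_v$ for $j=1,2,3$, the polynomial $f$ is popular at $v$.
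\item[(K3)] For every walk $\omega$, the part of $S$ in the copy $(\kappa,\omega)$ has
weight at most $K'$ under the original weights of the inner scheme.
\end{enumerate}

\begin{lemma}\label{lem:typical}
At least $3/4$ of the keys are typical.
\end{lemma}

\begin{proof}
A random key violates (K1) with probability at most $dM^2/q\le1/100$. For (K2) there are
at most $dM^2$ triples $(v,f^0,f^1)$. A sum that is not popular passes all three
tests with probability less than $\delta^3$, and $dM^2\delta^3=1/10$. For (K3), sum the
original weights over all walks. The expectation of this sum is at most $4\cdot3^TK$,
so it exceeds $K'\ge40\cdot3^TK$ with probability at most $1/10$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\kappa$ is typical and $S$ satisfies $\Open(\kappa,\psi,i,\alpha)$, then
$\psi=f(\kappa)$ for some $f$ that is popular at the root and whose coefficient of $x^i$
is $\alpha$.
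\end{lemma}

\begin{proof}
Call a value $z\in\F^3$ \emph{good} for a node $v$ if $z=f(\kappa)$ for some $f$ popular
at $v$, where in case $i\in v$ we also require the coefficient of $x^i$ in $f$ to be
$\alpha$. All other values are \emph{bad}. Suppose that $\psi$ is bad for the root. We
give a strategy for the refuter showing that~\eqref{eq:open} is false on $S$.

\emph{Valid records.} A record for a walk $\omega$ is \emph{valid} if its reports never
assert two values for one node, they assert $\psi$ for the root, and $S$ satisfies
$\Local(v_t,\sigma_t)$ for all $t$. In a valid record, every value asserted for a leaf is
good. Moreover, if both children of $v_t$ have good values, then so does $v_t$, by (K2).
Hence if $v_t$ has a bad value, it has an internal child with a bad value.

Given a report $\sigma$ at $v$, define the \emph{correct move} as follows. If the value
asserted for $v$ is bad, go to the leftmost internal child whose asserted value is bad.
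If it is good, go to the parent. When the required node does not exist, take any fixed
internal neighbor; this case does not arise in a valid record.

We claim that a walk with a valid record makes at least $T/4$ incorrect moves. All nodes
on the path from the root to $v_t$ have been visited, and so have values. Let $\Psi_t$
be the number of bad values on this path minus the number of good ones. Then $\Psi_1=1$
and $\Psi_T\le\log d=T/2$. A correct move raises $\Psi$ by one, and any move lowers it by
at most one. With $k$ incorrect moves we get $T-2k\le\Psi_T\le T/2$, so $k\ge T/4$.

\emph{The available traces.} By (K3), each copy $(\kappa,\omega)$ has a binding key
$\kappa'_\omega$. Under this key, each inner digest admits at most one record such that
$S$ satisfies $\Read(t,\sigma_t)$ for all $t$. Let $\cL$ be the set of traces formed from
all walks and all such records. Then $|\cL|\le W$. Suppose $S$ satisfies
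$\Verify(\omega,g,h)$, and consider a digest that succeeds for the key $\kappa'_\omega$.
By binding, the reports chosen for the different pairs $s,t$ all come from one record.
This record is valid, its trace lies in $\cL$, and $g_t(\sigma_t)=h_t$ for all $t$.

\emph{The strategy.} The refuter picks the seed $g$ that Lemma~\ref{lem:hash} provides for
$\cL$. After hearing $h_t$, for $t<T$, he looks at the traces in $\cL$ that are consistent
with $v_1,h_1,\dots,v_t,h_t$. If more than half of them have the same $t$th report, he
makes the correct move for that report. Otherwise he moves arbitrarily.

Suppose a play ends in a formula $\Verify(\omega,g,h)$ that $S$ satisfies, and let
$\lambda\in\cL$ be the trace found above. The set the refuter looked at in step $t$ is
exactly $B_t(\lambda)$. So he moved correctly for $\lambda$ at every clear step, and made
fewer than $T/4$ incorrect moves. This contradicts the claim, since the record of
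$\lambda$ is valid. Hence every play ends in a false formula, and~\eqref{eq:open} is false.
\end{proof}

By (K1), the polynomial $f$ in Lemma~\ref{lem:sound} is determined by $\kappa$ and $\psi$.
So every typical key is binding, and Theorem~\ref{thm:scheme} follows.

\section{Hardness of Online Directed Multicut}
\label{sec:hard}

\subsection{Hardness of \OFC}

Let $d\ge256$ be a power of two and let $K=d/16$. Let $q$ be the least prime that is at
least $(d^{40}K)^{10}$. We use the items of the scheme in Section~\ref{sec:construction},
and the parameters $\delta$ and $M$ of Section~\ref{sec:binding}. For $0\le i<d$ and
$\alpha\in\F$, define
\[
\Phi_{i,\alpha}=\bigwedge_{\kappa=(x_1,x_2,x_3)}\ \bigvee_{\psi\in\F^3}
\Big((\rt,x_1,\psi_1)\wedge\Open(\kappa,\psi,i,\alpha)\Big).
\]
The adversary draws $a\in\F^d$ uniformly, and requests $\Phi_{0,a_0},\dots,\Phi_{d-1,a_{d-1}}$
in this order. The set $I(a)$ has weight at most $1$ and satisfies all the requests.

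\begin{lemma}\label{lem:ofc}
Let $S^0\subseteq S^1\subseteq\dots\subseteq S^d$ be item sets, where $S^i$ is a function of
$a_0,\dots,a_{i-1}$. Say that they \emph{succeed} if $w(S^d)\le d/16$ and $S^{i+1}$ satisfies
$\Phi_{i,a_i}$ for every $i$. The probability of success is at most $1/100$.
\end{lemma}

\begin{proof}
Call round $i$ \emph{lucky} if $w(S^i)\le K$ and some polynomial of degree less than $d$,
with coefficient $a_i$ at $x^i$, has agreement at least $\delta q/2$ with $S^i_{\rt}$. Since
$a_i$ is independent of $S^i$, Lemma~\ref{lem:johnson} bounds the probability of this by
$M/q$. So some round is lucky with probability at most $dM/q\le1/100$. We show that
success is impossible otherwise.

Suppose the sets succeed and no round is lucky. Fix $i$. Let $\mathcal F$ be the set of
polynomials that are popular at the root for $S^{i+1}$ and have coefficient $a_i$ at $x^i$;
thus $|\mathcal F|<M$. By Lemma~\ref{lem:sound}, for each key that is typical for $S^{i+1}$
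there is an $f\in\mathcal F$ with $(x_1,f(x_1))\in S^{i+1}_{\rt}$. By Lemma~\ref{lem:typical},
this covers at least $3q/4$ values of $x_1$. So the agreements of the polynomials in
$\mathcal F$ with $S^{i+1}_{\rt}$ sum to at least $3q/4$.

Each $f\in\mathcal F$ has agreement at least $\delta q$ with $S^{i+1}_{\rt}$, and less than
$\delta q/2$ with $S^i_{\rt}$. So at least half of its points of agreement are new.
Subtracting the pairwise overlaps gives
\[
|S^{i+1}_{\rt}\setminus S^i_{\rt}|\ \ge\ \frac{3q}8-\frac{dM^2}2\ \ge\ \frac q3 .
\]
Root items weigh $1/(4q)$, so every round adds weight at least $1/12$. Thus $w(S^d)\ge d/12$,
a contradiction.
\end{proof}

\subsection{Hardness of \ODM}

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that, for all large enough $n$, there is an $n$-vertex
acyclic digraph with unit arc costs on which every randomized online algorithm for \ODM{}
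has competitive ratio at least $n^{\gamma/\log^* n}$. This holds against an oblivious
adversary, regardless of the running time of the algorithm.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduction} to the formulas $\Phi_{i,\alpha}$ with $\eta=1/(4d)$, and
replace each infinite cost by $Nd$. The adversary draws $a$. In round $i$ it presents the
pairs of $\mathcal D(\Phi_{i,a_i})$ in a fixed order. By Lemma~\ref{lem:reduction}(a), the
optimum is always at most $N$.

Fix a deterministic algorithm, and let $X^i$ be the set of priced arcs it has deleted before
round $i$, with $X^d$ the final set. At each site $\xi$, the sets $S_\xi(X^i)$ meet the
hypothesis of Lemma~\ref{lem:ofc}. So the expected fraction of sites that succeed is at most
$1/100$.

Suppose the algorithm pays at most $Nd/128$ on some $a$. Then it deletes only priced arcs,
and we can apply Lemma~\ref{lem:reduction}(b). The average final weight at a site is at most
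$d/64$, so at least $3/4$ of the sites have final weight at most $d/16$. Also, at most a
fraction $d\eta=1/4$ of the sites ever fail a request. Hence at least half of the sites
succeed. This can happen with probability at most $1/50$, so the expected cost of the
algorithm is at least $Nd/160$. By averaging, every randomized algorithm has a fixed $a$ on
which its expected cost is at least $d/160$ times the optimum.

To obtain unit costs, multiply all costs by the common denominator of the weights. Then
replace each arc of cost $c$ by $c$ parallel paths of length two. We regard the original arc
as deleted once all these paths are cut, which takes at least $c$ deletions, so the argument
is unaffected. By Theorem~\ref{thm:scheme} and Lemma~\ref{lem:reduction}, the graph has at
most $d^{C\log^* d}$ vertices for an absolute constant $C$. Given $n$, take the largest power
of two $d$ with $d^{C\log^* n}\le n$, and pad the graph with isolated vertices. The ratio is
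at least $d/160\ge n^{1/(C\log^* n)}/320$.
\end{proof}

\section{Conclusions}

We have shown that uncertainty alone makes online directed multicut almost polynomially hard.
Its competitive ratio lies between $n^{\Omega(1/\log^* n)}$ and $O(\sqrt n\log n)$, whereas
the undirected and fractional versions have polylogarithmic ratios.

Our argument stops short of a polynomial lower bound. The factor $\log^* n$ comes only from the
depth of the recursion in Theorem~\ref{thm:scheme}, each level of which needs its own keys and
digests. It would be interesting to remove it, perhaps by using networks that are not
series-parallel. In the other direction, we do not know whether the improved bounds on the
flow--cut gap~\cite{AAC,BS} can be attained online.

\end{document}
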